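\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\bottom}{\mathrm{bottom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rational open books and surgery by counting generators]{Rational open books and Dehn surgery\\ by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden and Plamenevskaya proved that the contact invariant of a rational open book comes from the lowest filtration level in the knot Floer complex of its binding. They deduced that a non-zero contact invariant stays non-zero after surgery of slope at least $2g$ on the connected binding of a genus $g$ open book. We give short proofs of both theorems, the second for all positive slopes greater than $2g-1$. Each proof comes down to listing the generators of a Heegaard diagram in one Alexander grading.
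\end{abstract}
\maketitle

\section{Introduction}

A Dehn surgery changes a $3$-manifold but leaves the complement of the knot alone. If $K\subset Y$ is fibered, the fibration therefore survives in the manifold $Y_r$ obtained by surgery of slope $r=p/q>0$, although the boundary of a fiber now winds $p$ times along the core $K_r$ of the new solid torus. A knot whose complement fibers with a rational Seifert surface as fiber is called \emph{rationally fibered}, and the fibration is a \emph{rational open book}. Like an honest open book, it supports a contact structure that is unique up to isotopy \cite[Theorem 1.7]{BEV}.

Hedden and Plamenevskaya \cite{HP} proved two theorems about the Ozsv\'ath--Szab\'o invariants of these contact structures, and this note gives simpler proofs of both. We work over $\FF=\Z/2\Z$. A rationally fibered knot filters $\CF(-Y)$ by subcomplexes $\F(j)$, and $\F(\bottom)$ denotes the lowest one with non-zero homology.

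\begin{theorem}[\cite{HP}]\label{thm:bottom}
Let $K\subset Y$ be a rationally fibered knot supporting the contact structure $\xi_K$. Then $H_*(\F(\bottom))\cong\FF$, and the inclusion $\F(\bottom)\subset\CF(-Y)$ sends the generator to $c(\xi_K)\in\HF(-Y)$.
\end{theorem}

The original proof compares the knot Floer complexes of $K$ and of a large cable, and then invokes the cabling theorem of \cite{BEV}. We instead add parallel copies of $K$ to the binding by an explicit formula. The result is an honest open book with the same Reeb field. For a suitable basis of arcs, its Honda--Kazez--Mati\'c cycle is the only generator in the lowest Alexander grading, and both assertions follow at once.

The second theorem concerns surgery. It was proved in \cite{HP} for $r\ge 2g$, and Conway \cite{Co} extended it to the range below.

\begin{theorem}[\cite{HP,Co}]\label{thm:surgery}
Let $K\subset Y$ be a fibered knot of genus $g$ supporting $\xi$, and let $\xi_r$ be the contact structure supported by $K_r\subset Y_r$. If $c(\xi)\ne0$, then $c(\xi_r)\neq0$ for every positive rational number $r>2g-1$.
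\end{theorem}

In \cite{HP} this is derived from Theorem \ref{thm:bottom} in three stages. Large integers are handled by a surgery formula for the filtration of $K_r$. The remaining integers require an exact sequence and an adjunction inequality in knot Floer homology. Fractions require Legendrian surgery and the classification of tight structures on $T^2\times[0,1]$.

The closest work to ours is Conway's, which also shows that tightness is preserved. He identifies $\xi_r$ with an inadmissible transverse surgery, identifies that with a positive contact surgery on a Legendrian approximation, and constructs supporting open books. He reduces the problem to trivial monodromy, where the binding has a Legendrian approximation with $tb=2g-1$ and the exact triangle and adjunction argument of Lisca and Stipsicz \cite{LS} applies. For knots in $S^3$, Mark and Tosun \cite{MT} obtain more general results from the rational surgery mapping cone.

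We keep Conway's reduction to trivial monodromy, which for our open books takes a few lines, and we settle that case by counting. In a suitable $\Spinc$ structure the Floer homology has dimension at least $4^g$, whereas the product Heegaard diagram has at most $4^g-1$ generators above the bottom level. So the bottom level must survive. This treats all slopes simultaneously, and the bound $2g-1$ comes from the pigeonhole principle.

Our arguments involve no Legendrian knots, convex surfaces, surgery formulas or adjunction inequalities, and no result of \cite{HP} or \cite{Co} is used. Besides the foundations of the subject, we quote three general facts: the description of the contact class in \cite{HKM}, Baldwin's theorem on composing monodromies \cite{Ba}, and the invariance of $HF^\infty$ under negative definite $2$-handles \cite{OSabs}. Each is stated where it is needed.

Several of the devices have precedents. Passing to an honest open book by a change near the binding is the idea of the resolutions in \cite{BEV}. Our second basepoint in Section \ref{sec:contact} is placed as in \cite{LOSS}, the contact generator is located in an extremal filtration level in \cite{Ve,BVV}, and generators are read as collections of flow segments in \cite{CGH}. The diagram of Section \ref{sec:surgery} is a version of those in \cite{OScont} and \cite{HP}, with the basepoints and finger moves chosen to make the count work.

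\bigskip
\noindent{\bf Outline:} Section \ref{sec:grading} fixes conventions for the Alexander grading. Theorem \ref{thm:bottom} is proved in Section \ref{sec:contact}, and Theorem \ref{thm:surgery} in Section \ref{sec:surgery}.

\section{Rationally fibered knots and the Alexander grading}\label{sec:grading}

Let $K\subset Y$ be rationally fibered, with connected fiber $F$ and fibration $\theta\colon Y\setminus K\to\RR/2\pi\Z$. Near $K$ there are oriented coordinates $(\zeta,s)\in\mathbb{C}\times\RR/2\pi\Z$ in which $K=\{\zeta=0\}$ and
\begin{equation}\label{eq:theta}
\theta=p\arg\zeta+ms .
\end{equation}
Here $p\geq1$ is the order of $K$, and $K$ is oriented by $\partial_s$. A change of framing changes the integer $m$ by a multiple of $p$, so we assume $m\ge2$.

Let $(\Sigma,\aalpha,\bbeta,w,z)$ be a doubly pointed diagram for $K$. Thus $Y=U_\alpha\cup U_\beta$ with $\Sigma=\partial U_\alpha$, and $K$ runs from $z$ to $w$ in $U_\alpha$ and back in $U_\beta$, along trivial arcs missing the compressing disks. We require admissibility: every non-zero periodic domain with $n_w=0$ has multiplicities of both signs. Then $\CF(-Y)=\CF(-\Sigma,\aalpha,\bbeta,w)$.

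For generators $\x$ and $\y$, let $\gamma(\x,\y)$ be a $1$-cycle that runs from $\x$ to $\y$ along $\bbeta$ and returns along $\aalpha$. Its class in $H_1(Y)$ measures the difference of their $\Spinc$ structures, and its class in $H_1(Y\setminus K)$ the difference of their relative $\Spinc$ structures \cite[Lemma 3.11]{OSlinks}. The Alexander grading is the pairing of the latter with $F$:
\begin{equation}\label{eq:A}
A(\y)-A(\x)=\frac1{2\pi}\int_{\gamma(\x,\y)}d\theta .
\end{equation}
The additive constant in $A$ will not matter. By Stokes' theorem, a Whitney disk from $\y$ to $\x$ has $A(\y)-A(\x)=p\,(n_z-n_w)$. Hence the generators with $A\le j$ span a subcomplex $\F(j)$, and $A$ is constant modulo $p$ on each $\Spinc$ structure. Up to a shift, the filtered homotopy type does not depend on the diagram \cite{OSrat}.

\section{The contact invariant of a rational open book}\label{sec:contact}

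When $p=1$, Theorem \ref{thm:bottom} is the definition of the contact invariant \cite{OScont}. In this section we therefore assume $p\ge2$. We first enlarge $K$ to the binding of an honest open book. We then choose a basis of arcs on which $\theta$ is nearly constant, so that \eqref{eq:A} only measures how much $\theta$ grows along flow lines.

\subsection{Enlarging the binding}\label{ss:book}

\begin{lemma}\label{lem:reeb}
The contact structure $\xi_K$ has a contact form whose Reeb field $R$ satisfies $d\theta(R)>0$ on $Y\setminus K$ and is a positive constant multiple of $\partial_s$ near $K$.
\end{lemma}

\begin{proof}
Write $\zeta=\rho e^{i\psi}$. The Thurston--Winkelnkemper construction (see \cite{BEV} for the rational case) gives a supported form that equals $f_1(\rho)\,ds+f_2(\rho)\,d\psi$ near $K$, with $f_1(0)>0$ and $f_2''(0)>0$. For $\rho>0$, the contact condition and the condition $d\theta(R)>0$ read
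\[
f_1f_2'-f_2f_1'>0,\qquad mf_2'-pf_1'>0 .
\]
Change $f_1$ for very small $\rho$ by multiplying $f_1'$ by a cutoff function that takes values in $[0,1]$ and vanishes near $0$. The first inequality persists because $f_2f_1'=O(\rho^3)$, and the second because $mf_2'>0$. Where $f_1$ is constant, $R=\partial_s/f_1$.
\end{proof}

Rescale $\zeta$ so that $R$ has this form on $N=\{|\zeta|\le3\}$. Let $\chi\colon[0,3]\to[0,1]$ be a smooth function equal to $1$ on $[0,2]$ and to $0$ near $3$. Define
\[
u=1-\chi(|\zeta|)\,\zeta^{1-p}\ \text{ on }N\setminus K,\qquad u=1\ \text{ outside }N,\qquad \Theta=\theta+\arg u .
\]
The zero set of $u$ is $L=\{\zeta^{p-1}=1\}$, which consists of $p-1$ parallel copies of $K$.

\begin{lemma}\label{lem:book}
The map $\Theta$ is an honest open book with binding $K\cup L$, and it supports $\xi_K$.
\end{lemma}

\begin{proof}
For $|\zeta|\le2$ we have $\Theta=\arg\big((\zeta^p-\zeta)e^{ims}\big)$. The roots of $\zeta^p-\zeta$ are simple, so near each component of $K\cup L$ this is the argument of an oriented normal coordinate. Since $u$ is independent of $s$, we have $d\Theta(R)=d\theta(R)>0$. Thus $\Theta$ is a fibration, and $R$ is positively transverse to its pages and positively tangent to its binding.
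\end{proof}

Let $S$ be the page $\Theta=0$. Outside $N$ it is the fiber $F$. Inside $N$ it is a surface $P$ which, away from the binding, is an $m$-fold cover of $\{|\zeta|\le3,\ \zeta^p\ne\zeta\}$. On $S$ we have $\theta=-\arg u$.

The radial segments from the $(p-1)$st roots of unity to the circle $|\zeta|=3$ lift to $n=(p-1)m\geq 2$ arcs from $L$ to $\partial F$, which we call \emph{rays}. Every component of $\partial F$ meets a ray. Cutting $P$ along the rays leaves a cover of an annulus. This cover is a single annulus, because the preimage of the inner boundary is the connected curve $K$. Let $a_0$ be a lift of the segment $0\le\zeta\le1$; it crosses this annulus from $K$ to $L$. Since $u>0$ on the rays and $u<0$ on $a_0$, away from the binding, \emph{$\theta$ equals $0$ on $F$ and on the rays, and equals $\pi$ on $a_0$.}

\subsection{An ordered basis of arcs}

The next lemma is the familiar presentation of a surface by disks and ordered bands.

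\begin{lemma}\label{lem:arcs}
Let $J_1,\dots,J_n\subset\partial F$ be $n\geq2$ disjoint intervals, at least one on each boundary component. There are disjoint properly embedded arcs $a_1,\dots,a_k\subset F$, with endpoints in these intervals, such that
\begin{enumerate}
\item the arcs cut $F$ into $n$ disks, each containing one component of $\partial F\setminus\bigcup J_l$;
\item each $J_l$ contains an endpoint, and the indices of the arcs ending on $J_l$ strictly increase in the direction of $\partial F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $F$ has genus $g$ and $\nu$ boundary components. The permutation sending each $J_l$ to the next interval along $\partial F$ has $\nu$ cycles, so it is a product of $n-\nu$ transpositions. Append $\nu-1+g$ pairs of equal transpositions, chosen so that the whole list $t_1,\dots,t_k$ generates a transitive group.

Take $n$ oriented disks, each with a marked boundary point. For each $i$, join the two disks exchanged by $t_i$ with an oriented band, and let $a_i$ be its cocore. Place the feet of the bands around each disk in increasing order, starting from the marked point. As we follow the boundary of the resulting surface from one marked point to the next, we pass along at least one band, and the indices of these bands strictly increase. The marked points are thereby permuted by the product of the $t_i$. The surface is connected and has Euler characteristic $n-k=2-2g-\nu$. It can therefore be identified with $F$, with one marked point in each component of $\partial F\setminus\bigcup J_l$. Finally, slide the endpoints of the arcs into the $J_l$.
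\end{proof}

Apply the lemma to small intervals around the ends of the rays, and extend $a_1,\dots,a_k$ parallel to the rays until they reach $L$. Cutting $S$ along these arcs gives the annulus above with $n$ disks attached, each along one interval. Cutting further along $a_0$ gives a disk. Thus $a_0,\dots,a_k$ is a basis of arcs for $S$, and exactly one of its endpoints lies on $K$.

\subsection{Proof of Theorem \ref{thm:bottom}}

We recall the theorem of Honda, Kazez and Mati\'c \cite{HKM}. Write an open book as a quotient of $S\times[0,1]$, with $(y,1)\sim(h(y),0)$. Given a basis $\{a_i\}$, let $b_i$ be a push-off of $a_i$ whose endpoints are moved slightly forward along $\partial S$ and which meets $a_i$ in one point $x_i$. Put
\[
U_\alpha=S\times[0,\tfrac12],\qquad \alpha_i=\partial(a_i\times[0,\tfrac12]),\qquad \beta_i=\partial(b_i\times[\tfrac12,1]),
\]
and place $w$ in $S\times\{\frac12\}$ outside the thin strips between $a_i$ and $b_i$. Then the diagram is admissible, and $\x=\{(x_i,\frac12)\}$ is a cycle representing the contact invariant.

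For our basis, $K\subset\Sigma$ meets the attaching curves only at one endpoint of $a_0$ and one of $b_0$. Put $z$ on the short arc of $K$ between them and $w$ on the long arc. Going forward from $z$ to $w$, the knot crosses only $\beta_0$, and going on to $z$ it crosses only $\alpha_0$. Pushing these two arcs slightly into $U_\alpha$ and $U_\beta$ shows that we have a diagram for $K$. The theorem is now a consequence of Lemma \ref{lem:book} and the following statement.

\medskip
\noindent{\bf Claim.} \emph{For a suitable representative $h$ of the monodromy, $A(\y)>A(\x)$ for every generator $\y\ne\x$.}
\medskip

Let $\tau=|\zeta^p-\zeta|$. For small $\eps$, the set $T=\{\tau\le\eps\}$ consists of tubes around the components of $K\cup L$. In the coordinates $(\tau,\Theta,s)$ on a tube, $R$ is a positive multiple of $\partial_\Theta+\frac1m\partial_s$. Define a vector field
\[
V=R/d\Theta(R)\ \text{ outside }T,\qquad V=\partial_\Theta+\frac{\sigma(\tau)}m\,\partial_s\ \text{ in }T,
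\]
where $\sigma$ increases from $0$ near $\tau=0$ to $1$ near $\tau=\eps$. Near the binding the orbits of $V$ are meridians. So we may take $h$ to be the first return map of $V$, and the segments $\{y\}\times[0,1]$ to be its flow lines. Along such a segment, $\theta/2\pi$ increases by
\begin{equation}\label{eq:Delta}
\Delta(y)=\begin{cases}
1&\text{outside }T,\\
p-(p-1)\sigma+O(\eps)&\text{in the tube around }K,\\
\sigma+O(\eps)&\text{in the tubes around }L.
\end{cases}
\end{equation}
Indeed, outside $T$ the function $u$ is constant along the flow. Inside $T$ we use \eqref{eq:theta}, noting that $ms$ increases by $2\pi\sigma$. Up to $O(\eps)$, the function $\arg\zeta$ equals $\Theta-ms-\pi$ near $K$ and is constant near each component of $L$.

Draw the arcs in general position, within $\eps$ of the rays or of $a_0$ in $P$, and with $s$ constant on each of their ends in $T$. Then $\theta$ varies by $O(\eps)$ on each $a_i\cup b_i$. The endpoints on $L$ form clusters of size $O(\eps)$, one for each ray and one for $a_0$, whose centers do not depend on $\eps$. By Lemma \ref{lem:arcs}, each cluster reads
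\begin{equation}\label{eq:order}
a_{i_1},\,b_{i_1},\,a_{i_2},\,b_{i_2},\,\dots\qquad\text{with } i_1<i_2<\cdots
\end{equation}
in the direction of increasing $s$.

Now let $\y\ne\x$, and let $I\neq\emptyset$ be the set of $j$ for which $\y$ does not use $(x_j,\frac12)$. The other coordinates of $\y$ have the form $(y_j,1)=(h(y_j),0)$ for $j\in I$, where $y_j\in b_j$ and $h(y_j)\in a_{\kappa(j)}$ for some permutation $\kappa$ of $I$. Slide $\gamma(\x,\y)$ inside the sets $(a_j\cup b_j)\times[0,1]$, staying away from the binding. It becomes the sum of the flow segments $\{y_j\}\times[0,1]$ and of paths in $(a_j\cup b_j)\times\{0\}$. Since the number of arcs does not depend on $\eps$, equation \eqref{eq:A} gives
\[
A(\y)-A(\x)=\sum_{j\in I}\Delta(y_j)+O(\eps),
\]
uniformly in $\y$.

Suppose that this is at most $0$, with $\eps$ small. By \eqref{eq:Delta}, every $y_j$ lies in a tube around $L$, at a point where $\sigma=O(\eps)$. There $h$ moves $s$ forward by $O(\eps)$. So it carries $y_j$ from an end of $b_j$ to a later end of $a_{\kappa(j)}$ in the same cluster. By \eqref{eq:order}, $\kappa(j)>j$ for all $j\in I$, which is impossible for a permutation. This proves the claim and the theorem. \qed

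\section{The contact invariant after surgery on the binding}\label{sec:surgery}

In this section $K\subset Y$ is an honest fibered knot with fiber $F$ of genus $g$ and monodromy $\phi$, and $r=p/q$ with $p,q>0$ coprime and $r>2g-1$. Let $X$ be the manifold $Y_r$ for $\phi=\mathrm{id}$. It is the Dehn filling of $F\times S^1$ along $p\mu+q\lambda$, where $\mu=\{\mathrm{pt}\}\times S^1$ and $\lambda=\partial F\times\{\mathrm{pt}\}$. Let $\xi_X$ be the contact structure supported by the core of the filling. We bound the Floer homology of $X$ from below, deduce that $c(\xi_X)\ne0$ by counting generators, and then put the monodromy back.

\subsection{A lower bound}

\begin{lemma}\label{lem:lower}
For every torsion $\Spinc$ structure $\s$ on $X$, we have $\dim\HF(-X,\s)\ge4^g$.
\end{lemma}

\begin{proof}
A manifold $Z$ has \emph{standard} $HF^\infty$ if $HF^\infty(Z,\s)\cong\Lambda^*H^1(Z)\otimes\Z[U,U^{-1}]$ for every torsion $\s$. By \cite[Proposition 9.4]{OSabs}, a $2$-handle cobordism with $b_2^-=1$ starting at such a manifold induces an isomorphism on $HF^\infty$ in every $\Spinc$ structure that is torsion on both ends.

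The manifold $-X$ is $(-r)$-surgery on a null-homologous knot in $\#^{2g}S^1\times S^2$, which has standard $HF^\infty$. Expanding $-r$ as a continued fraction turns this into integral surgery on a chain with negative definite linking matrix. Attach these handles one at a time. Each cobordism has $b_2^-=1$, and the rational second homology groups of its two ends have the same image in it. Hence every torsion $\Spinc$ structure on the outgoing end extends to one that is torsion on both ends. By induction $-X$ has standard $HF^\infty$, of rank $4^g$. By universal coefficients, this rank is a lower bound for $\dim\HF(-X,\s)$.
\end{proof}

\subsection{Non-vanishing for trivial monodromy}

\begin{prop}\label{prop:model}
The invariant $c(\xi_X)$ is non-zero.
\end{prop}

\begin{proof}
\emph{The diagram.} Choose a standard spine for $F$, consisting of loops $e_1,\dots,e_{2g}$ based at a point $v\in\partial F$. Their ends appear around $v$ in the order $e_1,e_2,e_1,e_2,e_3,e_4,e_3,e_4,\dots$. We call $\{1,2\},\{3,4\},\dots$ the \emph{pairs}. Let $a_1,\dots,a_{2g}$ now denote the dual arcs. The loops and arcs cut $F$ into sectors $Q_0,\dots,Q_{4g}$, as in Figure \ref{fig}. Let $D$ be a small half-disk around $v$, and let $F'$ be the closure of $F\setminus D$.

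\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (-3,0)--(3,0) arc (0:180:3);
\foreach \ang/\idx in {144/1,108/2,72/1,36/2}{
 \draw (0,0)--(\ang:3);
 \draw[line width=2pt] (\ang-11:3) arc (\ang-11:\ang+11:3);
 \node at (\ang:3.35) {$a_{\idx}$};
 \node[fill=white,inner sep=1pt] at (\ang:1.15) {$e_{\idx}$};}
\foreach \ang/\idx in {162/0,126/1,90/2,54/3,18/4}{
 \node at (\ang:1.9) {$Q_{\idx}$};}
\filldraw[fill=gray!30] (-.5,0)--(.5,0) arc (0:180:.5);
\node at (0,.22) {$D$};
\draw[dashed,thick,->] (144:2.4)--(115:2.93);
\draw[dashed,thick,->] (36:2.4)--(65:2.93);
\end{tikzpicture}
\caption{The surface $F$ cut along the arcs $a_i$, for $g=1$. The dashed arrows are the two finger moves.}
\label{fig}
\end{figure}

Write $S^1$ as a union of two intervals $I_0$ and $I_1=[0,1]$, with $\theta$ increasing along $I_1$. Then $U_\alpha=(F\times I_0)\cup(D\times I_1)$ is a handlebody. Its complement in $X$ is the boundary connected sum of $F'\times I_1$ and the filling torus. As attaching curves we take
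\[
\alpha_0=\partial D\times\{\tfrac12\},\qquad \alpha_i=\partial(a_i\times I_0),\qquad \beta_i=\partial\big((e_i\cap F')\times I_1\big)\qquad(1\le i\le 2g),
\]
together with a meridian $\beta_0$ of the filling torus.

The surface $\Sigma=\partial U_\alpha$ meets $\partial F\times S^1$ in a neighborhood of $\mu\cup\lambda$. Draw $\beta_0$ there by smoothing the crossings of $p$ copies of $\mu$ with $q$ copies of $\lambda$. It reads a cyclic word in which the $q$ letters $\lambda$ divide the $p$ letters $\mu$ into $q$ runs. Since $p/q>2g-1$, \emph{some run has length at least $2g$}; in particular $p\geq 2g$. Place $w$ and $z$ on the two sides of $\beta_0$ at the end of this run, in the square $(D\cap\partial F)\times I_0$. As $\beta_0$ is a meridian of the core, this is a doubly pointed diagram for the core.

Finally, make two finger moves for each pair, in the sheet $F'\times\{0\}\subset\Sigma$. For the pair $\{1,2\}$, push $\beta_1$ through $Q_1$ across $\alpha_2$, and push $\beta_2$ through $Q_3$ across $\alpha_1$. Treat the other pairs in the same way. We call the resulting intersection points \emph{new}.

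\smallskip
\emph{Admissibility.} Let $\mathcal P$ be a periodic domain with $n_w=0$. In $H_1(U_\alpha)$ the curve $\beta_0$ has infinite order and the other curves vanish, so $\beta_0$ does not occur in $\partial\mathcal P$. Hence $\mathcal P$ has multiplicity $0$ in $Q_0$, which only $\beta_0$ separates from $w$. Walking around $D$ in the sheet from $Q_0$ to $Q_4$, we cross $\beta_1$ and $\beta_2$, and then cross both again in the opposite direction. So the multiplicities in $Q_0,\dots,Q_4$ are
\[
0,\quad k_1,\quad k_1+k_2,\quad k_2,\quad 0,
\]
where $\pm k_i$ is the coefficient of $\beta_i$ in $\partial\mathcal P$. From $Q_1$, crossing $\beta_1$ leads to $Q_0$ and crossing $\alpha_2$ leads to $Q_4$. Each crossing subtracts $k_1$, so the bigon at the tip of the first finger has multiplicity $-k_1$. Likewise the second bigon has multiplicity $-k_2$. The same holds for each later pair. If $\mathcal P$ has only one sign, then all $k_i$ vanish, and $\mathcal P=0$ because the $\alpha$-curves are independent in $H_1(\Sigma)$.

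\smallskip
\emph{Gradings.} Collapsing $I_0$ to a point deforms $\theta/2\pi$ to a map $\Sigma\to[0,1]/(0\sim1)$ that is constant on each $\alpha$-curve. Lift this map to a \emph{height} function, with values in $[0,1]$ on $\beta_1,\dots,\beta_{2g}$, and with values in $[0,p]$ on $\beta_0$ cut open at the basepoints. For $i\geq1$, with partner $i'$, the intersection points and their heights are as follows.
\[
\begin{array}{c|c|c|c|c}
\beta_i\cap\alpha_i&\beta_i\cap\alpha_{i'}\ \text{(new)}&\beta_i\cap\alpha_0&\beta_0\cap\alpha_0&\beta_0\cap\alpha_i\\ \hline
\rule{0pt}{13pt}0,\ 1&0,\ 0&\frac12,\ \frac12&\frac12,\frac32,\dots,p-\frac12&\text{integers in }[0,p-2g]
\end{array}
\]
The last entry holds because these points lie on the letters $\lambda$, and the word ends with at least $2g$ letters $\mu$. By \eqref{eq:A} we may take
\[
A(\y)=\text{(sum of the heights of the coordinates of $\y$)}-\tfrac12 .
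\]

Call a generator \emph{inner} if it uses a point of $\beta_0\cap\alpha_0$. An inner generator has $0\le A\le p-1+2g<2p$. Any other generator uses exactly one point of some $\beta_i\cap\alpha_0$ with $i\geq1$, and so has
\[
0\le A\le(p-2g)+(2g-1)<p .
\]

We have $H_1(X)=H_1(F)\oplus\Z/p$, where the torsion is generated by $\mu$. So there are $p$ torsion $\Spinc$ structures, and each contains generators by Lemma \ref{lem:lower}. Since $\mu$ meets $F$ once, they realize all values of $A$ modulo $p$. Let $\s$ be the one with $A\equiv0$. Its generators have $A=0$ or $A=p$, and those with $A=p$ are inner.

\smallskip
\emph{The count.} On the two $\beta$-curves of a pair, an inner generator uses either two old points or two new points, with four choices in each case. We claim that all inner generators in $\s$ use new points on the same set of pairs.

To see this, project $\gamma(\x,\y)$ to $H_1(F)$ for two inner generators. Its part on $\alpha_0\cup\beta_0$ lands in $\partial F\cup D$ and contributes nothing. A pair on which $\x$ and $\y$ are both old, or both new, also contributes nothing, since before the finger moves each of its four curves projects to an arc. If one generator is old and the other new on $\{1,2\}$, the contribution is, up to sign, the loop that goes from $e_1\cap a_1$ to $e_2\cap a_2$ through $Q_1$ and returns through $Q_3$. This loop crosses $a_1$ once, and the contributions of the other pairs miss $a_1$. So $\x$ and $\y$ lie in different $\Spinc$ structures. The same applies to every pair, which proves the claim.

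There are thus at most $4^g$ choices for the coordinates on $\beta_1,\dots,\beta_{2g}$ of an inner generator in $\s$. For at least one of these choices all the heights are zero, and then $A<p$. For each other choice, at most one point of $\beta_0\cap\alpha_0$ gives $A=p$. Writing $C=\CF(-X,\s)$ and $C_0=C\cap\F(0)$, we conclude from Lemma \ref{lem:lower} that
\[
\dim C/C_0\le4^g-1<\dim H_*(C).
\]
Hence $H_*(C)\to H_*(C/C_0)$ has a kernel, and $H_*(C_0)\to H_*(C)$ is non-zero. Since $\F(-1)=0$, it follows that $\F(0)=\F(\bottom)$ and that its homology has non-zero image in $\HF(-X)$. By Theorem \ref{thm:bottom}, $c(\xi_X)\neq0$.
\end{proof}

\subsection{From trivial to arbitrary monodromy}

Write $c(S,h)$ for the contact invariant of an honest open book. Baldwin \cite{Ba} proved that if $c(S,h_1)\ne0$ and $c(S,h_2)\ne0$, then $c(S,h_1\circ h_2)\ne0$. Another proof is in \cite{BEV}.

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
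If $g=0$, then $\phi$ is isotopic to the identity and Proposition \ref{prop:model} is the theorem. Otherwise $p\ge2$. Apply Lemma \ref{lem:book} to the cores of $X$ and $Y_r$, using the same small neighborhood $N$ and the same function $u$ in their common filling torus. For $\xi_X$ we get an honest open book $(S,h)$ with $F\subset S$. The manifold $Y_r$ and its map $\Theta$ are obtained from $X$ by cutting along $F$ and regluing by $\phi$. So $\xi_r$ is supported by $(S,\phi\circ h)$, where $\phi$ is extended over $S$ by the identity.

Since $\partial F$ is connected, $(S,\phi)$ is the boundary connected sum of $(F,\phi)$ and an open book with trivial monodromy. It therefore supports the connected sum of $\xi$ with copies of the standard $S^1\times S^2$. As $c(\xi)\ne0$, the K\"unneth formula gives $c(S,\phi)\ne0$. Proposition \ref{prop:model} gives $c(S,h)\neq0$. By Baldwin's theorem, $c(\xi_r)=c(S,\phi\circ h)\ne0$.
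\end{proof}

\end{document}
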